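\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{THM}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bb}{\mathbb}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\lm}{\operatorname{lim}}
\newcommand{\Rlim}{\operatorname{Rlim}}
\newcommand{\colim}{\operatorname{colim}}

\title{The additivity of derived limits over arbitrary directed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1973, Mitchell showed that the cofinality of a directed set determines the last degree in which its derived limits can be nonzero. We show, relative to large cardinals, that a dual theorem is consistent with $\mathsf{ZFC}$: for every directed set $D$ and every $n$, the functors $\lm^0_D,\dots,\lm^n_D$ commute with all direct sums of inverse systems if and only if every subset of $D$ of size at most $\aleph_n$ is bounded.

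In the same model we determine the extent of the additivity of derived limits, a question which originates in strong homology and has hitherto been studied mainly for towers. The functors $\lm^0,\dots,\lm^n$ are additive on the pro-groups indexed by a countable power $D^\omega$ if and only if $D^\omega$ has no monotone cofinal map to any of $\omega_1,\dots,\omega_n$. In both results the ``only if'' direction is a theorem of $\mathsf{ZFC}$, so no model can do better. The main new tool is a multidimensional form of Solovay's mutual genericity lemma, valid for all forcing notions.
\end{abstract}

\maketitle

\section{Introduction}

The failure of the derived functors $\lm^n$ of the inverse limit to respect sums is a basic form of incompactness: a cocycle may be trivial in each of its coordinates and nontrivial as a whole. Some of these failures are provable in $\mathsf{ZFC}$, while others can be removed by forcing. The purpose of this paper is to locate the boundary between the two kinds. There are two notions of sum to consider.

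\begin{definition}
Let $\langle\X^\xi\mid\xi\in\Xi\rangle$ be a family of inverse systems of abelian groups, with $\X^\xi$ indexed by the directed set $D_\xi$.
\begin{enumerate}
\item If every $D_\xi$ equals $D$, the \emph{direct sum} $\bigoplus_\xi\X^\xi$ is the system $d\mapsto\bigoplus_\xi X^\xi_d$. We say that $\lm^n_D$ \emph{commutes with direct sums} if the canonical map $\bigoplus_\xi\lm^n\X^\xi\to\lm^n\bigoplus_\xi\X^\xi$ is always an isomorphism.
\item The \emph{coproduct} $\coprod_\xi\X^\xi$ is the system $f\mapsto\bigoplus_\xi X^\xi_{f(\xi)}$, indexed by $\prod_\xi D_\xi$. We say that $\lm^n$ is \emph{additive} on the family if the canonical map $\bigoplus_\xi\lm^n\X^\xi\to\lm^n\coprod_\xi\X^\xi$ is an isomorphism. It is additive on a class of systems if it is additive on every family, of any size, drawn from that class.
\end{enumerate}
\end{definition}

The second notion is the sum in the category of pro-groups, and it is the one which governs the strong homology of a topological sum. Its study begins with Marde\v{s}i\'c and Prasolov \cite{mp}. They considered the coproduct $\mathbf A$ of countably many copies of the tower $\bb Z\leftarrow\bb Z^2\leftarrow\cdots$ and showed that additivity fails for it under the continuum hypothesis. Bergfalk and Lambie-Hanson \cite{svhdl} proved that $\lm^n\mathbf A=0$ for all $n>0$ after a Hechler iteration of weakly compact length. Their theorem was extended to all countable families of towers in \cite{bbm,bbmt}, freed of large cardinals in \cite{bhl}, and extended to families of towers of any prescribed size in \cite{ban}. On the other side, Prasolov \cite{pra} found a $\mathsf{ZFC}$ counterexample to additivity built on $\omega_1$, and further counterexamples appear in \cite{condensed}. The conclusion of \cite{svhdl} asks which index sets can simultaneously support additivity, and Bergfalk and Casarosa \cite[\S8]{wider} frame the general problem as that of how additive a derived limit functor can consistently be.

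Write $D\succeq E$ if there is a monotone map from $D$ to $E$ with cofinal range. Our answer is that, consistently, the ordinals $\omega_k$ are the only obstructions.

\begin{THM}
Suppose that there are infinitely many supercompact cardinals and a weakly compact cardinal above them. Then there is a forcing extension in which $\mathfrak b>\aleph_\omega$ and the following hold for every $n<\omega$ and every directed set $D$.
\begin{enumerate}
\item The functors $\lm^0_D,\dots,\lm^n_D$ commute with direct sums if and only if $D\not\succeq\omega_k$ for all $k\leq n$; equivalently, if and only if every subset of $D$ of size at most $\aleph_n$ is bounded.
\item The functors $\lm^0,\dots,\lm^n$ are additive on the class of systems indexed by $D^\omega$ if and only if $D^\omega\not\succeq\omega_k$ for all $k$ with $1\leq k\leq n$.
\end{enumerate}
\end{THM}

No restriction is placed on the size of $D$, on the groups or bonding maps, or on the number of summands. In both items the ``only if'' direction is a theorem of $\mathsf{ZFC}$, and countable sums witness it.

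Item (1) is a dual of the theorem of Goblot and Mitchell \cite{goblot,mitchell}. By their work, if the least size of a cofinal subset of $D$ is $\aleph_n$, then $n+1$ is the last degree in which $\lm_D$ is nonzero. In our model, if the least size of an unbounded subset of $D$ is $\aleph_n$, then $n$ is the first degree in which $\lm_D$ fails to commute with direct sums.

The countable power in item (2) is there because a countable coproduct of $D$-indexed systems is indexed by $D^\omega$. What we prove is that $\lm^0,\dots,\lm^n$ are additive on the class of all systems whose index set $D$ satisfies $D^\omega\not\succeq\omega_1,\dots,\omega_n$. By the $\mathsf{ZFC}$ direction, these index sets include every class which is closed under countable products and supports additivity in those degrees. Since $\mathfrak b>\aleph_\omega$, they include $\omega$ and ${}^\omega\omega$. The special case of towers gives the additivity of strong homology on all locally compact metric spaces, as asked in \cite[\S7]{svhdl} and \cite[Question 4.1]{allyouneed}.

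The closest precedents for item (1) are the following. In degree one it is akin to Lambie-Hanson's narrow system property for directed sets \cite{narrow}. The partition hypotheses of Bannister, Bergfalk, Moore, and Todorcevic \cite{bbmt} trivialize higher coherent families, and Eskew and Hayut \cite[\S7.6]{eh} obtained them for the directed sets $\omega_m$ in a model with dense ideals. Our argument is of a different kind. A generic elementary embedding trivializes a given cocycle in a forcing extension, and we then bring the trivialization back to the ground model by a descent argument modeled on faithfully flat descent. The theorem which makes this possible, Theorem \ref{descent}, holds for arbitrary forcing notions.

The paper is organized as follows. Section \ref{defs} records our conventions and proves the $\mathsf{ZFC}$ half of the Main Theorem. Section \ref{mutual} contains the descent theorem, and Section \ref{measures} derives from it an inductive criterion for $\lm^n_D$ to commute with direct sums. In Section \ref{model} we describe the model and prove item (1). Section \ref{coproducts} reduces item (2) to the case of fewer than $\aleph_\omega$ towers, and Section \ref{towers} treats that case. We conclude with a remark on the large cardinal hypothesis and some questions.

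We close with a word on notation. Directed sets are nonempty, a \emph{tower} is an inverse system indexed by $\omega$, and products of orders are ordered coordinatewise. Stronger forcing conditions are smaller, and conditions in a finite-support iteration are finite partial functions. If $\sigma$ is a tuple, then $\sigma^i$ is the result of omitting its $i^{\mathrm{th}}$ entry. We suppress bonding maps and restrictions from sums.

\section{Main definitions and conventions}\label{defs}

\subsection{Set theoretic background}

For a directed set $D$, let $\add(D)$ be the least size of an unbounded subset of $D$, or $\infty$ if there is none. Let $D^\sigma$ be the set of downward closed directed subsets of $D$ of countable cofinality, ordered by inclusion. Every countable subset of $D$ is contained in a member of $D^\sigma$.

\begin{lemma}\label{tukey}
Let $D$ be a directed set and let $n<\omega$.
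\begin{enumerate}
\item $\add(D)>\aleph_n$ if and only if $D\not\succeq\omega_k$ for all $k\leq n$.
\item If $D^\omega\not\succeq\omega_k$ whenever $1\leq k\leq n$, then $\add(D^\sigma)>\aleph_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D\succeq\omega_k$ then $D$ has an unbounded subset of size $\aleph_k$. Conversely, if $\add(D)=\aleph_k$ and $\{y_\alpha\mid\alpha<\omega_k\}$ is unbounded, then $d\mapsto\min\{\alpha\mid y_\alpha\not\leq d\}$ witnesses $D\succeq\omega_k$.

For (2), suppose that $\add(D^\sigma)=\aleph_k$. Then $k\geq1$, and there is a sequence $\langle y_\alpha\mid\alpha<\omega_k\rangle$ in $D$ which is contained in no member of $D^\sigma$, although each of its proper initial segments is contained in one. The map $f\mapsto\min\{\alpha\mid y_\alpha\not\leq f(i)\text{ for all }i<\omega\}$ witnesses $D^\omega\succeq\omega_k$.
\end{proof}

For $\mathcal F\subseteq{}^\omega\omega$, let $\bb D(\mathcal F)$ consist of the pairs $(s,h)$ in which the \emph{stem} $s$ belongs to ${}^{<\omega}\omega$ and $h$ is the pointwise maximum of a finite, possibly empty, subset of $\mathcal F$. We put $(s',h')\leq(s,h)$ if $s'\supseteq s$, $h'\geq h$, and $s'(i)\geq h(i)$ whenever $|s|\leq i<|s'|$. Compatibility in $\bb D(\mathcal F)$ is absolute and does not depend on $\mathcal F$. Hechler forcing is $\bb D({}^\omega\omega)$. A \emph{partial Hechler iteration} is a finite-support iteration of posets of the form $\bb D(\dot{\mathcal F})$. Every such iteration is ccc.

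\subsection{Homological background}

For an inverse system $\X$ on a poset $D$, let
\[
C^n(D;\X)=\prod_{d_0\leq\dots\leq d_n}X_{d_0},\qquad \dd c(\sigma)=\sum_{i\leq n+1}(-1)^ic(\sigma^i),
\]
with $C^{-1}=0$. The cohomology of this complex is $\lm^n\X$. Constant systems on directed sets have no higher derived limits. We use the following classical results.

\begin{fact}[\cite{goblot,mitchell}]\label{classical}
\leavevmode
\begin{enumerate}
\item Pulling back along a monotone cofinal map of directed sets does not change derived limits.
\item If $D$ is directed of cofinality at most $\aleph_k$, then $\lm^n_D=0$ for $n>k+1$. Equivalently, the constant system $\bb Z$ has projective dimension at most $k+1$.
\item The functor $\lm^{k+1}_{\omega_k}$ is not zero.
\end{enumerate}
\end{fact}

By item (1), additivity is a special case of commutation with a direct sum, since $\coprod_\xi\X^\xi$ is the direct sum of the pullbacks of the $\X^\xi$ to $\prod_\xi D_\xi$.

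The canonical map $\bigoplus_\xi\lm^n\X^\xi\to\lm^n\bigoplus_\xi\X^\xi$ is always injective, as one sees by projecting to the summands. Call a cocycle with values in $\bigoplus_\xi\X^\xi$ \emph{almost trivial} if it becomes a coboundary when finitely many summands are discarded. The image of the canonical map consists of the classes of almost trivial cocycles. Thus $\lm^n_D$ commutes with direct sums if and only if every $n$-cocycle with values in a direct sum is almost trivial.

Degree zero presents no difficulty. If infinitely many coordinates of a thread of $\bigoplus_\xi\X^\xi$ are nonzero, then countably many indices witness this, and they can have no upper bound. Hence $\lm^0_D$ commutes with direct sums when $\add(D)>\aleph_0$. For the same reason, $\lm^0$ is additive on every family.

Given a set $\Xi$ and $f\in{}^\Xi\omega$, let $I(f)=\{(\xi,i)\mid i\leq f(\xi)\}$. For an abelian group $H$, let $\mathbf A_\Xi[H]$ be the system $f\mapsto\bigoplus_{I(f)}H$, with restriction maps. It is the coproduct of $\Xi$ copies of the tower $H\leftarrow H^2\leftarrow\cdots$. We take the following theorem as our starting point. It is due to Bergfalk and Lambie-Hanson \cite{svhdl} for $H=\bb Z$; for general $H$ see \cite[Theorem 7.7]{bbmt} and \cite[\S4]{allyouneed}.

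\begin{fact}\label{hechlerfact}
After a finite-support iteration of Hechler forcing of weakly compact length, $\lm^n\mathbf A_\omega[H]=0$ for all $n>0$ and all abelian groups $H$.
\end{fact}

We now prove the $\mathsf{ZFC}$ half of the Main Theorem. For $k=1$ the phenomenon is the one discovered by Prasolov.

\begin{theorem}\label{zfc}
If $D\succeq\omega_k$, then $\lm^k_D$ fails to commute with some countable direct sum. If in addition $k\geq1$, then $\lm^k$ fails to be additive on some countable family of $D$-indexed systems.
\end{theorem}

\begin{proof}
By Fact \ref{classical}(1) we may assume that $D=\omega_k$. When $k\geq1$ the diagonal is cofinal in $(\omega_k)^\omega$, so the second assertion follows from the first.

Given groups $\langle H_\xi\mid\xi<\omega_k\rangle$, let $\mathbf P^\xi$ be the subsystem of the constant system $H_\xi$ which equals $H_\xi$ at indices $\alpha\leq\xi$ and is zero above $\xi$. Let $\mathbf Q^\xi$ be the quotient; it is eventually constant. If $k=0$ and every $H_\xi$ is $\bb Z$, then $\lm\bigoplus_\xi\mathbf Q^\xi=\prod_\xi\bb Z$, and we are done.

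Let $k\geq1$. The functor $\lm^{k+1}_{\omega_k}$ is nonzero and right exact, and every system is a quotient of one of the form $\bigoplus_\xi\mathbf P^\xi$. We may therefore choose the groups $H_\xi$ so that there is a nonzero
\[
u\in\lm^k\bigoplus\nolimits_\xi\mathbf Q^\xi\cong\lm^{k+1}\bigoplus\nolimits_\xi\mathbf P^\xi.
\]
Let $J$ be the set of $S\subseteq\omega_k$ such that $u$ projects to zero in $\lm^k\bigoplus_{\xi\in S}\mathbf Q^\xi$. This is a proper ideal containing all singletons. Suppose that $\lm^k_{\omega_k}$ commutes with countable direct sums. Then all but finitely many terms of any disjoint sequence $\langle S_i\mid i<\omega\rangle$ lie in $J$, and if they all do, then so does their union. So $\mathcal P(\omega_k)/J$ has an atom and $J$ is countably complete. This yields a countably complete nonprincipal ultrafilter on $\omega_k$, contradicting Ulam's theorem.
\end{proof}

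\section{A multidimensional mutual genericity lemma}\label{mutual}

Fix nonempty posets $\bb Q_0,\dots,\bb Q_n$ and let $N=\{0,\dots,n\}$. For $S\subseteq N$ let $\bb Q_S=\prod_{i\in S}\bb Q_i$. For an abelian group $M$, let $M[S]$ be the group of $\bb Q_S$-names for elements of $\check M$, modulo forced equality. Concretely, an element of $M[S]$ is given by a function $u:O\to M$ on a dense open $O\subseteq\bb Q_S$ such that $u(q)=u(p)$ whenever $q\leq p\in O$. Two such functions are identified if they agree on a dense open set. Thus $M[\emptyset]=M$, and $M[S]$ is a subgroup of $M[T]$ when $S\subseteq T$. Regarding subsets of $N$ as increasing tuples, define a cochain complex by
\[
K^k(M)=\bigoplus_{|S|=k}M[S],\qquad(\delta u)_T=\sum_{i\leq k}(-1)^iu_{T^i},\qquad K^{-1}(M)=0.
\]

\begin{theorem}\label{descent}
For every abelian group $M$, the complex $K^\bullet(M)$ is exact at $K^k(M)$ for all $k\leq n$.
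\end{theorem}

For $k=n=1$ this is the observation behind Solovay's lemma: an element of $M$ which can be computed from either of two mutually generic filters does not depend on them. If the Kuratowski--Ulam theorem held for the posets $\bb Q_i$, one could prove the general case by fixing a sufficiently generic point in one coordinate. That argument is not available for the collapsing posets we need, and we use the Noetherianity of $\bb Z$ instead.

Let $L_k$ be the free abelian group on the disjoint union of the sets $\bb Q_S$ with $|S|=k$, and define $\partial:L_k\to L_{k-1}$ by $\partial x=\sum_i(-1)^ix^i$. The complex $L_\bullet$ is the tensor product of the $n+1$ augmentations $\bb Z[\bb Q_i]\to\bb Z$. Each of these is homotopy equivalent to a free group in degree one, so $L_\bullet$ is exact in degrees $k\leq n$.

A \emph{refinement} is a tuple $\phi=\langle\phi_i\mid i\in N\rangle$ of maps $\phi_i:\bb Q_i\to\bb Q_i$ such that $\phi_i(p)\leq p$ for all $p$; the maps need not be monotone. Refinements are closed under composition, and they act on $L_\bullet$ by chain maps. A subgroup $R\leq L_k$ is \emph{stable} if $\phi R\subseteq R$ for every refinement $\phi$. A homomorphism $u$ on such an $R$ is \emph{stable} if $u(\phi z)=u(z)$ for all $\phi$ and all $z\in R$. An element of $K^k(M)$ is thus given by a stable homomorphism on a subgroup generated by dense open sets.

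\begin{lemma}\label{extension}
Let $M$ be divisible, let $R\leq L_k$ be stable, and let $u:R\to M$ be stable. Then $u$ has a stable extension whose domain contains a dense open subset of $\bb Q_S$ for each $S$ of size $k$.
\end{lemma}

\begin{proof}
By Zorn's lemma we may assume that $u$ has no proper stable extension. Fix $S$ and $p\in\bb Q_S$. Since $R\cap\bb Q_S$ is open, it suffices to find $q\leq p$ in $R$.

For $P\subseteq S$ and $x\leq q$ in $\bb Q_S$, define an element of $\bb Z[\bb Q_S]=\bigotimes_{i\in S}\bb Z[\bb Q_i]$ by
\[
\Delta_P(x,q)=\bigotimes_{i\in P}(x_i-q_i)\otimes\bigotimes_{i\in S\setminus P}q_i,
\]
and define an ideal of $\bb Z$ by
\[
J_P(q)=\{a\in\bb Z\mid a\Delta_P(x,q)\in R\text{ for all }x\leq q\}.
\]
Suppose that $x\leq q'\leq q$. Writing $x_i-q'_i=(x_i-q_i)-(q'_i-q_i)$ for $i\in P$ expresses $\Delta_P(x,q')$ as a signed sum of terms $\phi\Delta_P(y,q)$, where $y\leq q$ and $\phi$ moves $q_i$ to $q'_i$ for $i\in S\setminus P$. Hence $J_P(q)\subseteq J_P(q')$. As $\bb Z$ is Noetherian, we may fix $q\leq p$ such that
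\begin{equation}\label{stabilize}
J_P(x)=J_P(q)\quad\text{for all }x\leq q\text{ and all }P\subseteq S.
\end{equation}

Let $L(q)$ be the subgroup generated by $\{x\mid x\leq q\}$. For $x\leq q$ put $P(x)=\{i\in S\mid x_i\neq q_i\}$ and $\Delta(x)=\Delta_{P(x)}(x,q)$. The elements $\Delta(x)$ form a basis of $L(q)$, and $\Delta(q)=q$.

\begin{claim}
If $z=\sum_xa_x\Delta(x)$ lies in $R\cap L(q)$, then so does each term $a_x\Delta(x)$.
\end{claim}

\begin{proof}
Suppose not. Subtracting the terms which lie in $R$, we may assume that $z\neq0$ and that no nonzero term of $z$ lies in $R$. Choose $x$ with $a_x\neq0$ so that $P=P(x)$ is maximal under inclusion. Given $y\leq x$ and $i\in P$, let $\psi_i$ be the refinement which moves $x_i\in\bb Q_i$ to $y_i$ and fixes everything else. The operator $\prod_{i\in P}(\psi_i-1)$ kills $\Delta(x')$ unless $x'_i=x_i$ for all $i\in P$. By the maximality of $P$, the only such $x'$ with $a_{x'}\neq0$ is $x$ itself. Therefore
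\[
a_x\Delta_P(y,x)=\prod_{i\in P}(\psi_i-1)\,z\in R.
\]
As $y\leq x$ was arbitrary, $a_x\in J_P(x)$. By \eqref{stabilize}, $a_x\Delta(x)\in R$, a contradiction.
\end{proof}

If $x\neq q$, then $\Delta(x)$ is killed by the refinement which moves $q_i$ to $x_i$ for a single $i\in P(x)$. So the claim and the stability of $u$ give $u(z)=u(a_qq)$ for every $z\in R\cap L(q)$. Now $a_q=\epsilon(z)$, where $\epsilon:L(q)\to\bb Z$ is the sum of the coefficients in the basis $\{x\mid x\leq q\}$. Since $M$ is divisible, there is therefore a homomorphism $w:\bb Z\to M$ such that $u$ and $w\epsilon$ agree on $R\cap L(q)$. Together they define a stable homomorphism on $R+L(q)$. By maximality, $q\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
Assume first that $M$ is divisible. Let $k\leq n$, and represent a cocycle in $K^k(M)$ by a stable $u:L'\to M$, where $L'\leq L_k$ is generated by dense open sets. There is a subgroup $L''\leq L_{k+1}$, also generated by dense open subsets of the relevant posets, such that $\partial L''\subseteq L'$ and $u\partial=0$ on $L''$.

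Suppose that $z\in L'$ and $\partial z=0$. Write $z=\partial w$ with $w\in L_{k+1}$. Treating the finitely many tuples occurring in $w$ one after another, we find a refinement $\phi$ with $\phi w\in L''$. Then $u(z)=u(\phi z)=u(\partial\phi w)=0$.

If $k=0$, this shows that $u=0$. If $k>0$, it shows that $u=v\partial$ for a homomorphism $v$ on $\partial L'$, and both $\partial L'$ and $v$ are stable. By Lemma \ref{extension}, $v$ extends to a stable homomorphism defining an element of $K^{k-1}(M)$. The coboundary of this element is the given cocycle.

For general $M$, take an exact sequence $0\to M\to M'\to M''\to0$ with $M'$ and $M''$ divisible. The functor $M\mapsto M[S]$ is exact, because a name may be lifted along a maximal antichain deciding it. So $H^kK^\bullet(M)$ lies in an exact sequence between $H^{k-1}K^\bullet(M'')$ and $H^kK^\bullet(M')$, and both of these vanish for $k\leq n$.
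\end{proof}

\section{Generic measures and direct sums}\label{measures}

\begin{definition}
A poset $\bb Q$ \emph{measures} a directed set $D$ if it forces that there is an ultrafilter $U$ on the Boolean algebra $\mathcal P(D)^V$ which contains every set $\{e\mid e\geq d\}$ and contains a piece of every countable partition of $D$ lying in $V$.
\end{definition}

\begin{theorem}\label{step}
Let $n\geq1$, and suppose that $\bb Q$ measures $D$. Suppose also that every finite power $\bb Q^k$, $k\geq1$, forces that $\lm^0_D,\dots,\lm^{n-1}_D$ commute with direct sums. Then $\lm^n_D$ commutes with direct sums.
\end{theorem}

\begin{proof}
Let $c$ be an $n$-cocycle with values in $\X=\bigoplus_\xi\X^\xi$.

\begin{claim}\label{generictrivial}
$\bb Q$ forces that $c$ is almost trivial.
\end{claim}

\begin{proof}
Work in the extension, with $U$ as in the definition. Let $Y^\xi_d$ be the ultrapower of $X^\xi_d$ by $U$, formed using the functions $D\to X^\xi_d$ which lie in $V$. These groups form an inverse system $\Y^\xi$ containing $\X^\xi$. For $\sigma=\langle d_0,\dots,d_{n-1}\rangle$ weakly increasing, let
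\[
b(\sigma)_\xi=(-1)^n\big[e\mapsto c(\sigma^\frown\langle e\rangle)_\xi\big]_U.
\]
There is an $l<\omega$ such that $c(\sigma^\frown\langle e\rangle)$ has exactly $l$ nonzero coordinates for $U$-almost all $e$. It follows that $b(\sigma)$ has at most $l$ nonzero coordinates. So $b\in C^{n-1}(D;\bigoplus_\xi\Y^\xi)$, and the cocycle identity for $c$ gives $\dd b=c$.

The image of $b$ in $C^{n-1}(D;\bigoplus_\xi\Y^\xi/\X^\xi)$ is therefore a cocycle. By hypothesis it is almost trivial. After discarding finitely many summands, we thus obtain $a\in C^{n-2}(D;\bigoplus_\xi\Y^\xi)$ such that $b-\dd a$ takes its values in $\X$, and $\dd(b-\dd a)=c$.
\end{proof}

Return to $V$, and let $\bb Q_0,\dots,\bb Q_n$ be copies of $\bb Q$. Consider the double complex
\[
E^{k,l}=\prod_{d_0\leq\dots\leq d_l}K^k(X_{d_0}),
\]
with commuting differentials $\delta$ and $\dd$, and with $E^{k,-1}=0$. An element of $E^{k,l}$ consists of a $\bb Q_S$-name for an $l$-cochain of $\X$ for each $S$ of size $k$. In particular, $E^{0,l}=C^l(D;\X)$.

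We will allow ourselves, finitely often, to discard finitely many summands of $\X$ and to replace the posets $\bb Q_i$ by their restrictions below conditions. These operations preserve our hypotheses and any equations already obtained. With this understanding we construct $b_k\in E^{k,n-k}$ for $k\leq n+1$ such that
\[
b_0=c\quad\text{and}\quad\dd b_k=\delta b_{k-1}\text{ for }k\geq1.
\]
Suppose that $b_0,\dots,b_{k-1}$ are given. Then $\dd\delta b_{k-1}=\delta\dd b_{k-1}=0$, so each component of $\delta b_{k-1}$ is a name for a cocycle of degree $n-k+1$. That cocycle is forced to be almost trivial, by Claim \ref{generictrivial} if $k=1$ and by hypothesis if $k>1$. Take the finitely many $S$ of size $k$ in turn. For each, pass below a condition of $\bb Q_S$ deciding a finite set of summands which witnesses almost triviality, and discard those summands. Each component is now forced to be a coboundary, and names for primitives make up $b_k$. Since $b_{n+1}\in E^{n+1,-1}=0$, at the end we have $\delta b_n=0$.

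By Theorem \ref{descent}, each complex $E^{\bullet,l}$ is exact in degrees $k\leq n$. By downward recursion on $k\leq n$ we choose $a_k\in E^{k,n-k-1}$ with $\delta(b_k-\dd a_k)=0$, beginning with $a_n=0$. Given $a_k$ with $k\geq1$, choose $a_{k-1}$ with $\delta a_{k-1}=b_k-\dd a_k$. Then
\[
\delta(b_{k-1}-\dd a_{k-1})=\dd b_k-\dd(b_k-\dd a_k)=0.
\]
Finally $\delta(c-\dd a_0)=0$, and so $c=\dd a_0$ with $a_0\in C^{n-1}(D;\X)$. Only finitely many summands were discarded, so the original $c$ is almost trivial.
\end{proof}

\section{Collapses, Hechler forcing, and direct sums}\label{model}

Let $\kappa_1=\omega_1$, and let $\kappa_2<\kappa_3<\cdots$ be supercompact. Let $W$ be the extension of $V$ by the full-support iteration of the L\'evy collapses $\Col(\kappa_n,{<}\kappa_{n+1})$ for $n\geq1$, and let $V_n$ be the extension by its first $n-1$ steps. Models of this kind go back to Shelah \cite{shelah}.

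An \emph{$n$-model} is an extension of $V_{n+1}$ by a separative $\kappa_{n+1}$-directed closed poset. In an $n$-model, $\kappa_m=\aleph_m$ for $1\leq m\leq n+1$. An $n$-model is an $m$-model for every $m<n$, and $W$ is an $n$-model for every $n$. The next lemma is standard; we recall the argument.

\begin{lemma}\label{generic}
Let $n\geq1$, let $W'$ be an $n$-model, and let $\lambda$ be an ordinal. There are an elementary embedding $j_0:V_n\to M_0$ and a separative $\kappa_n$-directed closed $\bb R\in W'$ such that
\begin{enumerate}
\item $j_0$ has critical point $\kappa_{n+1}$, $j_0(\kappa_{n+1})>\lambda$, and $j_0[\lambda]\in M_0$;
\item $\bb R$ forces that $j_0$ extends to an elementary embedding $j:W'\to M$, with $M$ a transitive class of the extension.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\kappa_n$, $\kappa=\kappa_{n+1}$, and $W'=V_n[K][T]$, where $K*T$ is generic for $\Col(\nu,{<}\kappa)*\dot{\bb T}$. The cardinal $\kappa$ is supercompact in $V_n$. Let $j_0$ witness its $\mu$-supercompactness for some $\mu$ above $\lambda$ and above the size of the transitive closure of this poset.

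Let $\bb L=\Col(\nu,[\kappa,j_0(\kappa)))$. By the absorption theorem for L\'evy collapses \cite[\S14]{cummings}, $\bb T\times\bb L$ is equivalent to $\bb L$ in $M_0[K]$. So forcing with $\bb L$ over $W'$ produces a model $V_n[K^*]$, where $K^*\supseteq K$ is generic for $\Col(\nu,{<}j_0(\kappa))$ and $T\in M_0[K^*]$. Lift $j_0$ to $j:V_n[K]\to M_0[K^*]$. In $M_0[K^*]$ the set $j[T]$ is directed and has size less than $j(\kappa)$, so it has a lower bound $t\in j(\bb T)$. Forcing with $j(\bb T)$ below $t$ lifts $j$ to $W'$. This last poset is $\nu$-directed closed in $V_n[K^*]$, because $M_0[K^*]$ is closed under sequences of length less than $\nu$. Let $\bb R$ be the composition of the two forcings.
\end{proof}

We need these embeddings to survive a Hechler iteration, and we need control of the finite powers of the posets which lift them. It is for this reason that we work with partial Hechler iterations.

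Suppose that $\bb C\in W'$ is a partial Hechler iteration and that $W''$ is a $\sigma$-closed forcing extension of $W'$. Suppose that in $W''$ there are elementary embeddings $j_i:W'\to M_i$, for $1\leq i\leq k$, which agree on the ordinals; we write $j(\alpha)$ for the common value. In $W''$ the poset $\bb C$ is still ccc. Each of its maximal antichains $A$ therefore lies in $W'$ and satisfies $j_i(A)=j_i[A]$. So $j_i:\bb C\to j_i(\bb C)$ is a complete embedding in $W''$. If $C$ is $\bb C$-generic over $W''$, then forcing with the quotient $j_i(\bb C)/j_i[C]$ lifts $j_i$ to $W'[C]$. The same applies to each initial segment $\bb C_\alpha$.

\begin{lemma}\label{amalgam}
In $W''$, the poset $\bb C*\prod_{i=1}^k\big(j_i(\bb C)/j_i[\dot C]\big)$ is forcing equivalent to a partial Hechler iteration.
\end{lemma}

\begin{proof}
Call $r\in\bb C$ a \emph{reduction} of $p\in j_i(\bb C)$ if $j_i(r')$ is compatible with $p$ for every $r'\leq r$; that is, if $r$ forces $p$ into the quotient. Let $\chi$ be the length of $\bb C$. For $\gamma\leq j(\chi)$, let $\bb A_\gamma$ be the set of tuples $\vec p=\langle p_1,\dots,p_k\rangle$, with $p_i$ in the length-$\gamma$ initial segment of $j_i(\bb C)$, whose entries have a common reduction. Order $\bb A_\gamma$ coordinatewise.

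Put $\bar\gamma=\{\alpha\mid j(\alpha)<\gamma\}$. Since $j_i(r)\restriction\gamma=j_i(r\restriction\bar\gamma)$, only $r\restriction\bar\gamma$ matters in this definition. Thus $\bb A_\gamma$ is the usual amalgam over $\bb C_{\bar\gamma}$: its generic amounts to a generic $C\subseteq\bb C_{\bar\gamma}$ together with mutually generic filters $G^1,\dots,G^k$ for the $k$ quotients. The poset in the lemma is equivalent to $\bb A_{j(\chi)}$, and $\bb A_\gamma=\bigcup_{\gamma'<\gamma}\bb A_{\gamma'}$ for limit $\gamma$. So it is enough to show that each $\bb A_{\gamma+1}$ is equivalent, over $\bb A_\gamma$, to $\bb A_\gamma$ followed by finitely many posets of the form $\bb D(\dot{\mathcal F})$.

Let $\bb D(\dot{\mathcal F}_i)$ be the $\gamma^{\mathrm{th}}$ iterand of $j_i(\bb C)$. If $\gamma$ is not in the range of $j$, then membership in $\bb A_{\gamma+1}$ puts no constraint on the coordinate $\gamma$. In this case $\bb A_{\gamma+1}$ is equivalent to $\bb A_\gamma*\prod_i\bb D(\dot{\mathcal F}_i)$.

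Suppose then that $\gamma=j(\alpha)$. We show that $\bb A_{\gamma+1}$ is equivalent to $\bb A_\gamma*\bb D(\bigcup_i\dot{\mathcal F}_i)$. Call a tuple \emph{matched} if it has the form $\langle p_i{}^\frown(s,\dot h_i)\mid1\leq i\leq k\rangle$, where $\vec p\in\bb A_\gamma$ and the stem $s$ does not depend on $i$.

\emph{Matched tuples belong to $\bb A_{\gamma+1}$.} Let $C\subseteq\bb C_\alpha$ be generic over $W''$ and contain a common reduction of $\vec p$. Let $\bb D\in W'[C]$ be the $\alpha^{\mathrm{th}}$ iterand of $\bb C$. Say that $e\in\bb D$ is \emph{$i$-bad} if $p_i$ forces, in the $i^{\mathrm{th}}$ quotient, that $e$ is incompatible with $(s,\dot h_i)$. The set of $i$-bad conditions is open. Let $A_i$ be a maximal antichain in it. Then $A_i$ is a countable set of reals, so it lies in $W'[C]$, which has the same reals as $W''[C]$.

Force below $p_i$ and lift $j_i$ to $W'[C]$. The lifted embedding fixes $A_i$, and some condition of $j_i(\bb D)$ with stem $s$ is incompatible with every member of $A_i$. By elementarity, some $(s,h'_i)\in\bb D$ is incompatible with every member of $A_i$. Hence no extension of $e=(s,\max_ih'_i)$ is $i$-bad for any $i$. Choose a common reduction $r\in C$ of $\vec p$ which forces this about a name $\dot e$. Since lifted embeddings fix the elements of $\bb D$, the condition $r^\frown\dot e$ is a common reduction of the matched tuple.

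\emph{Matched tuples are dense in $\bb A_{\gamma+1}$.} Take a generic filter containing a given tuple $\langle p_i{}^\frown(\dot s_i,\dot h_i)\rangle$. All $k$ of the resulting filters add the same real at coordinate $\gamma$, namely the $\alpha^{\mathrm{th}}$ generic real of $\bb C$. Let $s$ be an initial segment of that real which is longer than each $s_i$. Choose $p'_i\leq p_i$ in $G^i$ forcing $(s,\dot h_i)\leq(\dot s_i,\dot h_i)$. Then $\langle p'_i{}^\frown(s,\dot h_i)\rangle$ is a matched extension of the given tuple.

Now send the matched tuple $\langle p_i{}^\frown(s,\dot h_i)\rangle$ to $\vec p\,{}^\frown(s,\max_i\dot h_i)$. This map into $\bb A_\gamma*\bb D(\bigcup_i\dot{\mathcal F}_i)$ is order-preserving and has dense range. Suppose that two matched tuples, with stems $s\subseteq s'$ and second components $\dot h_i$ and $\dot h'_i$, have compatible images. Then some common extension $\vec q\in\bb A_\gamma$ of their restrictions forces each $\dot h_i$ to be at most $s'$ on $[|s|,|s'|)$. We may assume that $q_i$ itself decides $\dot h_i\restriction|s'|$. The matched tuple $\langle q_i{}^\frown(s',\max(\dot h_i,\dot h'_i))\rangle$ then extends both. So the map is a dense embedding.
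\end{proof}

\begin{theorem}\label{sums}
Let $W'$ be an $n$-model, and let $C$ be generic over $W'$ for a partial Hechler iteration $\bb C$. In $W'[C]$, if $\add(D)>\aleph_n$, then $\lm^0_D,\dots,\lm^n_D$ commute with direct sums.
\end{theorem}

\begin{proof}
We argue by induction on $n$, for all $W'$ and $\bb C$ simultaneously. The case $n=0$ is a theorem of $\mathsf{ZFC}$. For $n\geq1$, only the functor $\lm^n_D$ needs attention. We may assume that the underlying set of $D$ is an ordinal $\lambda$. Take $j_0$ and $\bb R$ from Lemma \ref{generic}. In $W'[C]$, let $\bb Q$ be $\bb R$ followed by the quotient $j(\bb C)/j[C]$.

The poset $\bb Q$ lifts $j$ to an embedding $j:W'[C]\to M^*$. In $M^*$, the set $j[\lambda]$ has size less than $j(\kappa_{n+1})\leq\add(j(D))$, so it has an upper bound $e\in j(D)$. The ultrafilter $\{A\subseteq D\mid e\in j(A)\}$ shows that $\bb Q$ measures $D$.

Let $k\geq1$. The extension $W''$ of $W'$ by $\bb R^k$ is an $(n-1)$-model. It carries $k$ embeddings of $W'$, which all extend $j_0$ and so agree on the ordinals. By Lemma \ref{amalgam}, the extension of $W'[C]$ by $\bb Q^k$ is an extension of $W''$ by a partial Hechler iteration. In it, every subset of $\lambda$ of size less than $\kappa_n$ is covered by such a set from $W'$, by the chain condition and the closure of $\bb R^k$. So $\add(D)>\aleph_{n-1}$ there. By the induction hypothesis, $\bb Q^k$ forces that $\lm^0_D,\dots,\lm^{n-1}_D$ commute with direct sums. Theorem \ref{step} completes the proof.
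\end{proof}

\section{From direct sums to coproducts}\label{coproducts}

The results of this section are consequences in $\mathsf{ZFC}$ of the following statement, which we assume throughout it:
\begin{equation}\tag{$\ast$}
\text{for all $n<\omega$, if $\add(I)>\aleph_n$, then $\lm^n_I$ commutes with direct sums.}
\end{equation}

Let $\mathbf K$ be an inverse system, indexed by $I$, of cochain complexes in nonnegative degrees. Write $\Rlim_I\mathbf K$ for the total complex of $C^p(I;\mathbf K^q)$. This construction is exact in $\mathbf K$, and there is a spectral sequence $\lm^p_IH^q(\mathbf K)\Rightarrow H^{p+q}(\Rlim_I\mathbf K)$. A map of complexes is an \emph{$m$-equivalence} if its cone has no cohomology in degrees $\leq m$. Equivalently, it is bijective on cohomology in degrees $\leq m$ and injective in degree $m+1$. By the spectral sequence, $\Rlim_I$ preserves $m$-equivalences.

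\begin{lemma}\label{exchange}
Suppose that $\add(I)>\aleph_m$.
\begin{enumerate}
\item The map $\bigoplus_\xi\Rlim_I\mathbf K^\xi\to\Rlim_I\bigoplus_\xi\mathbf K^\xi$ is an $m$-equivalence.
\item If $\langle\mathbf K_e\mid e\in E\rangle$ is a direct system and $E$ has cofinality at most $\aleph_\ell$, then $\colim_e\Rlim_I\mathbf K_e\to\Rlim_I\colim_e\mathbf K_e$ is an $(m-\ell-1)$-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For complexes concentrated in degree zero, (1) is $(\ast)$ together with the injectivity of the canonical map. The general case follows by filtering by degree.

For (2), Fact \ref{classical}(2) and the Eilenberg swindle give a resolution of length $\ell+1$ of the constant inverse system $\bb Z$ on $E$ by direct sums of representable systems. Direct limits over $E$ are exact. So tensoring this resolution over $E$ with a direct system $\langle M_e\rangle$ gives a resolution of $\colim_eM_e$ of length $\ell+1$, functorial in the system, whose terms are direct sums of groups $M_e$. The cone of the map in (2) is therefore quasi-isomorphic to a complex with a finite filtration whose quotients are cones of maps as in (1), shifted down by at most $\ell+1$ degrees.
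\end{proof}

We also use a gluing principle. If $I$ is a $\subseteq$-directed family of subsets of $D$ with union $D$, then
\begin{equation}\label{glue}
C^\bullet(D;\X)\longrightarrow\Rlim_{T\in I}C^\bullet(T;\X)\quad\text{is a quasi-isomorphism.}
\end{equation}
Indeed, $T\mapsto C^q(T;\X)$ is a product of eventually constant systems, one for each chain $d_0\leq\dots\leq d_q$. So it has limit $C^q(D;\X)$ and no higher derived limits.

Our first consequence of $(\ast)$ is a compactness theorem for additivity, with no hypothesis on the index sets.

\begin{theorem}\label{compactness}
If $\lm^0,\dots,\lm^n$ are additive on every subfamily of $\langle\X^\xi\mid\xi\in\Xi\rangle$ of size at most $\aleph_n$, then they are additive on the whole family.
\end{theorem}

\begin{proof}
Let $\Y^\xi$ be the pullback of $\X^\xi$ to $D=\prod_\xi D_\xi$, and let $I=[\Xi]^{\leq\aleph_n}$. For any complexes $K^\xi$, the system $S\mapsto\bigoplus_{\xi\in S}K^\xi$ on $I$, with the projections as bonding maps, is a direct sum of eventually constant systems. So by Lemma \ref{exchange}(1), the map $\bigoplus_{\xi\in\Xi}K^\xi\to\Rlim_{S\in I}\bigoplus_{\xi\in S}K^\xi$ is an $n$-equivalence. Consider the commutative square
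\[
\begin{array}{ccc}
\bigoplus_{\xi\in\Xi}C^\bullet(D;\Y^\xi)&\longrightarrow&C^\bullet(D;\bigoplus_{\xi\in\Xi}\Y^\xi)\\[2pt]
\downarrow&&\downarrow\\[2pt]
\Rlim_S\bigoplus_{\xi\in S}C^\bullet(D;\Y^\xi)&\longrightarrow&\Rlim_SC^\bullet(D;\bigoplus_{\xi\in S}\Y^\xi).
\end{array}
\]
The left map is an $n$-equivalence by the preceding observation. So is the right map, since it results from applying $\Rlim_D$ to a system of maps of that kind. The bottom map is an $n$-equivalence by hypothesis. Hence the top map is bijective on cohomology in degrees $\leq n$.
\end{proof}

\begin{theorem}\label{reduction}
Suppose that $\lm^0,\dots,\lm^n$ are additive on the class of towers. Then they are additive on the class of all systems whose index set $D$ satisfies $\add(D^\sigma)>\aleph_n$.
\end{theorem}

\begin{proof}
Given a family from this class, let $D$ and $\Y^\xi$ be as in the previous proof, and let $I$ be the set of products $T=\prod_\xi T_\xi$ with $T_\xi\in D_\xi^\sigma$. Then $\add(I)>\aleph_n$. By \eqref{glue}, the map $\bigoplus_\xi C^\bullet(D;\Y^\xi)\to C^\bullet(D;\bigoplus_\xi\Y^\xi)$ is quasi-isomorphic to the composite
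\[
\bigoplus\nolimits_\xi\Rlim_TC^\bullet(T;\Y^\xi)\to\Rlim_T\bigoplus\nolimits_\xi C^\bullet(T;\Y^\xi)\to\Rlim_TC^\bullet\big(T;\bigoplus\nolimits_\xi\Y^\xi\big).
\]
The first map is an $n$-equivalence by Lemma \ref{exchange}(1). Each $T_\xi$ receives a monotone cofinal map from $\omega$. So by Fact \ref{classical}(1) and the hypothesis on towers, the second map is $\Rlim_T$ of a system of $n$-equivalences.
\end{proof}

\section{Hechler forcing and wide sums of towers}\label{towers}

Let $\theta$ be a weakly compact cardinal above all the $\kappa_n$; it remains weakly compact in $W$. Let $G$ be generic over $W$ for the finite-support iteration of Hechler forcing of length $\theta$, with initial segments $G_\alpha$ and Hechler reals $z_\alpha$. We work in $W[G]$, where $\mathfrak b=\theta$ and, by Theorem \ref{sums}, $(\ast)$ holds. Our task is to extend Fact \ref{hechlerfact} from $\omega$ to each $\omega_\ell$. We do this by showing that every cohomology class lives on countably many coordinates.

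For $x=(\gamma,i)\in\theta\times\omega$, let $G^x$ be the generic filter whose Hechler reals are those of $G$, except that $z_\gamma(0)$ is changed to $i$. Then $W[G^x_\alpha]=W[G_\alpha]$ for every $\alpha$.

\begin{lemma}\label{continuity}
Suppose that $E\subseteq\theta\times\omega$ has finite vertical sections and that $E\cap(\alpha\times\omega)\in W[G_\alpha]$ for every $\alpha$. Then each $q\in G$ belongs to $G^x$ for all but finitely many $x\in E$.
\end{lemma}

\begin{proof}
We prove this for $q\in G_\alpha$ by induction on $\alpha$. Only successor steps need an argument, and we may assume that $q=q'{}^\frown(s,\dot h)$ with $q'\in G_\alpha$. For each $l<\omega$ some condition in $G_\alpha$ decides $\dot h(l)$. By the induction hypothesis, $\dot h[G^x_\alpha](l)=\dot h[G_\alpha](l)$ for all but finitely many $x\in E$. So the functions $\dot h[G^x_\alpha]$, for $x\in E$, have a pointwise upper bound in $W[G_\alpha]$. The real $z_\alpha$ dominates this bound from some $l_0$ onwards. For all but finitely many $x\in E$, the first coordinate of $x$ is not $\alpha$, the condition $q'$ lies in $G^x_\alpha$, and $\dot h[G^x_\alpha]$ agrees with $\dot h[G_\alpha]$ below $l_0$. For such $x$ we have $q\in G^x$.
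\end{proof}

Applying the lemma to the sets $\theta\times\{i\}$, we see that for each $q\in G$ there are only countably many $x\in\theta\times\omega$ with $q\notin G^x$.

Fix $\ell<\omega$, let $\Xi=\omega_\ell$, and fix an abelian group $H\in W$. For $F\subseteq{}^\Xi\omega$, consider the \v Cech complex
\[
\check C^k(F)=\prod_{\vec f\in F^{k+1}}\ \bigoplus_{I(f_0\wedge\dots\wedge f_k)}H,\qquad\dd c(\vec f)=\sum_i(-1)^ic(\vec f^{\,i}).
\]
For $F={}^\Xi\omega$ it computes the derived limits of $\mathbf A_\Xi[H]$, because the representable systems at the functions $f_0\wedge\dots\wedge f_k$ form a projective resolution of the constant system $\bb Z$. For $X\subseteq\Xi$, let $\check C(F)_X$ be the direct summand consisting of the cochains supported on $X\times\omega$. Put
\[
\bar C(F)=\check C(F)\Big/\bigcup_{X\in[\Xi]^{\leq\aleph_0}}\check C(F)_X,
\]
and write $\bar H^k(F)$ for the cohomology of $\bar C(F)$. Every class in $\bar H^k(F)$ is represented by a cocycle of $\check C(F)$. The class is zero exactly when that cocycle is a coboundary off $X\times\omega$ for some countable $X$.

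For each ordinal multiple $\beta<\theta$ of $\omega_\ell$, define $g_\beta\in{}^\Xi\omega$ by $g_\beta(\xi)=z_{\beta+\xi}(0)$. Say that $F$ is \emph{$m$-rich} if for every $F'\in[F]^{\leq\aleph_m}$ there are at least $\aleph_{m+1}$ such $\beta$ with $g_\beta\in F$ and $F'\subseteq W[G_\beta]$. The set ${}^\Xi\omega$ is $m$-rich for every $m$.

If $F$ is $m$-rich and $m\geq1$, then the $(m-1)$-rich sets are cofinal in $[F]^{\leq\aleph_m}$. To see this, add to a given $F'$ the functions $g_\beta$ for an increasing $\omega_m$-sequence of ordinals $\beta$ as in the definition.

The next proof alters a generic function at one coordinate at a time. Arguments of this flavor occur for Cohen forcing in \cite{bhl,ban}.

\begin{lemma}\label{local}
Suppose that $m\geq\ell$, that $F$ is $m$-rich, and that $F'\in[F]^{\leq\aleph_m}$. Then the restriction $\bar H^k(F)\to\bar H^k(F')$ is zero for every $k\geq0$.
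\end{lemma}

\begin{proof}
Let $c\in\check C^k(F)$ be a cocycle. Enumerate $F'$ as $\langle f_\iota\mid\iota<\mu\rangle$, and identify tuples from $F'$ with their tuples of indices. The values $f_\iota(\xi)$ and the values of $c\restriction F'$ are elements of $W$, and there are at most $\aleph_m$ of them. Fix names for $\langle f_\iota\mid\iota<\mu\rangle$ and $c\restriction F'$, together with at most $\aleph_m$ conditions in $G$ which decide all of these values.

For at most $\aleph_m$ points $x$ does one of these conditions lie outside $G^x$. We may therefore choose $\beta$ such that $g_\beta\in F$, $F'\subseteq W[G_\beta]$, and all of these conditions lie in $G^{(\beta+\xi,i)}$ for all $(\xi,i)\in\Xi\times\omega$. For $y=(\xi,i)$, abbreviate $G^{(\beta+\xi,i)}$ to $G^y$. Thus $G^y$ interprets the two names just as $G$ does, and $y\in I(\dot g_\beta[G^y])$.

For $\rho\in(F')^k$ let $b(\rho)=c(\langle g_\beta\rangle^\frown\rho)$, extended by zero to a finitely supported function on $\Xi\times\omega$. Each $b(\rho)$ is an element of $W$. By the cocycle identity,
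\begin{equation}\label{below}
c(\sigma)(y)=\sum_{i\leq k}(-1)^ib(\sigma^i)(y)\quad\text{for all }\sigma\in(F')^{k+1}\text{ and }y\in I(\wedge\sigma)\cap I(g_\beta).
\end{equation}
Choose $p\in G$ forcing \eqref{below} for a name $\dot b$. If $k=0$, then $b$ consists of the single function $b(\emptyset)$, and we also let $p$ decide it. Choose a countable $X\subseteq\Xi$ such that $p\in G^y$ for all $y\notin X\times\omega$ and such that, if $k=0$, the support of $b(\emptyset)$ lies in $X\times\omega$. For $y\notin X\times\omega$ define
\[
b'(\rho)(y)=\dot b[G^y](\rho)(y).
\]
Reading \eqref{below} in $W[G^y]$, we obtain $c(\sigma)(y)=\sum_i(-1)^ib'(\sigma^i)(y)$ for \emph{every} $y\in I(\wedge\sigma)$ outside $X\times\omega$.

If $k=0$, this says that $c\restriction F'$ vanishes off $X\times\omega$. If $k\geq1$, it remains to check that $b'(\rho)$ has finite support on $I(\wedge\rho)$. Let $q\in G$ decide $\dot b(\rho)$. Since $\wedge\rho\in W[G_\beta]$, Lemma \ref{continuity} applies to the set $\{(\beta+\xi,i)\mid(\xi,i)\in I(\wedge\rho)\}$. So $q\in G^y$, and hence $b'(\rho)(y)=b(\rho)(y)$, for all but finitely many $y\in I(\wedge\rho)\setminus(X\times\omega)$.
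\end{proof}

\begin{lemma}\label{rich}
If $m\geq k+\ell+2$ and $F$ is $m$-rich, then $\bar H^k(F)=0$.
\end{lemma}

\begin{proof}
We argue by induction on $k$. Let $I=[F]^{\leq\aleph_m}$. Just as in \eqref{glue}, the map $\check C(F)\to\Rlim_{F'\in I}\check C(F')$ is a quasi-isomorphism, and so is its analogue for each summand $\check C(\cdot)_X$. The directed set $[\omega_\ell]^{\leq\aleph_0}$ has cofinality at most $\aleph_\ell$. So by Lemma \ref{exchange}(2), the map
\[
\bigcup\nolimits_X\check C(F)_X\longrightarrow\Rlim_{F'\in I}\bigcup\nolimits_X\check C(F')_X
\]
is an $(m-\ell-1)$-equivalence. Passing to quotients, $\bar C(F)\to\Rlim_{F'\in I}\bar C(F')$ is an $(m-\ell-2)$-equivalence. In particular it is bijective on $H^k$.

Cofinally many $F'\in I$ are $(m-1)$-rich. By the induction hypothesis, these satisfy $\bar H^q(F')=0$ for all $q<k$. The spectral sequence now shows that restriction is an isomorphism $\bar H^k(F)\to\lm_{F'\in I}\bar H^k(F')$. By Lemma \ref{local} this map is zero.
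\end{proof}

\begin{theorem}\label{alltowers}
In $W[G]$, every $\lm^n$ is additive on the class of towers.
\end{theorem}

\begin{proof}
By Theorem \ref{compactness} it suffices to treat families indexed by $\Xi=\omega_\ell$ for $\ell<\omega$. Let $H\in W$ be an abelian group and let $n>0$. By Lemma \ref{rich}, every $n$-cocycle of $\check C({}^\Xi\omega)$ is cohomologous to one in $\check C({}^\Xi\omega)_X$ for some countably infinite $X$. That summand computes the derived limits of the pullback of $\mathbf A_X[H]$. So Fact \ref{hechlerfact} gives $\lm^n\mathbf A_\Xi[H]=0$.

We finish by dimension shifting, as in \cite[\S3]{allyouneed}. Proceed by induction on $n$, the case $n=0$ being known. Given towers $\X^\xi$, choose $H$ into which every group $X^\xi_i$ embeds. We may take $H$ to be a direct sum of copies of $\bb Q\oplus\bb Q/\bb Z$, so that $H\in W$. Using these embeddings and the bonding maps, embed each $\X^\xi$ in the tower $\mathbf P=(H\leftarrow H^2\leftarrow\cdots)$. Since $\lm^n\mathbf A_\Xi[H]=0$, the connecting map
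\[
\lm^{n-1}\coprod\nolimits_\xi\mathbf P/\X^\xi\longrightarrow\lm^n\coprod\nolimits_\xi\X^\xi
\]
is surjective. By the induction hypothesis and naturality, its image lies in the image of $\bigoplus_\xi\lm^n\X^\xi$.
\end{proof}

We can now assemble the proof of our main result.

\begin{proof}[Proof of the Main Theorem]
The model is $W[G]$, in which $\mathfrak b=\theta>\aleph_\omega$. The ``only if'' directions of both items follow from Theorem \ref{zfc}. The ``if'' direction of item (1) is Theorem \ref{sums} together with Lemma \ref{tukey}(1).

By Theorems \ref{reduction} and \ref{alltowers} and Lemma \ref{tukey}(2), the functors $\lm^0,\dots,\lm^n$ are additive on the class of all systems whose index set $E$ satisfies $E^\omega\not\succeq\omega_k$ for $1\leq k\leq n$. Taking $E=D^\omega$, so that $E^\omega\cong D^\omega$, gives the ``if'' direction of item (2).
\end{proof}

\begin{corollary}
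The following hold in $W[G]$.
\begin{enumerate}
\item Let $m<\omega$. Strong homology, with any coefficients, is additive on every family of spaces which have resolutions by polyhedra of dimension at most $m$, indexed by directed sets $D$ such that $D^\omega\not\succeq\omega_k$ for all $1\leq k<\omega$. In particular, the index sets may be $\omega$ or ${}^\omega\omega$.
\item Integral strong homology is additive and has compact supports on the class of locally compact metric spaces.
\end{enumerate}
\end{corollary}

\begin{proof}
The strong homology of a space is the homology of the derived limit of the chain complexes of a polyhedral resolution \cite{ssh}, and the coproduct of resolutions is a resolution of the topological sum \cite{mp}. Under the hypothesis of (1), these chain complexes have homology only in degrees $0,\dots,m$. Every $\lm^n$ is additive on each of the corresponding $m+1$ families of homology systems, so (1) follows from the five lemma. For the last sentence of (1), note that since $\mathfrak b>\aleph_k$, any $\aleph_k$ elements of ${}^\omega\omega$ include $\aleph_k$ with a common pointwise bound. Hence ${}^\omega\omega\not\succeq\omega_k$ for $k\geq1$.

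Bannister \cite[Theorem 1.1]{allyouneed} shows that (2) is equivalent to the vanishing of $\lm^n\mathbf A_\kappa[\bb Z]$ for all $n>0$ and all cardinals $\kappa$. This vanishing is an instance of Theorem \ref{alltowers}.
\end{proof}

\section{Conclusion}

Substantial large cardinals are needed for the Main Theorem, and already for the case $n=1$ of item (1). For a regular $\lambda\geq\aleph_2$, the system $\alpha\mapsto\bigoplus_\alpha\bb Z$ on $\lambda$ is a direct sum of eventually constant systems. Item (1) therefore implies that its first derived limit vanishes. In other words, every family of functions $\varphi_\alpha:\alpha\to\bb Z$, for $\alpha<\lambda$, which is coherent modulo finite sets is trivial. This refutes $\square(\lambda)$; see \cite{ordinals}. By a theorem of Steel \cite{steel}, the resulting failure of square at a singular strong limit cardinal implies that the axiom of determinacy holds in $L(\bb R)$.

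The weakly compact cardinal, on the other hand, was used only for Fact \ref{hechlerfact}. Item (1) holds in $W$ and in all of its extensions by partial Hechler iterations. By Casarosa and Lambie-Hanson \cite{cl}, the additivity of every $\lm^n$ on towers requires $2^{\aleph_0}>\aleph_\omega$, which suggests the following.

\begin{question}
Is the conclusion of the Main Theorem consistent with $\mathfrak b=2^{\aleph_0}=\aleph_{\omega+1}$?
\end{question}

For an index set $D$ which is not a countable power, our results leave a gap. In $W[G]$, additivity in degrees at most $n$ holds if $D^\omega\not\succeq\omega_1,\dots,\omega_n$, and it fails if $D\succeq\omega_k$ for one of these $k$. We have not decided the remaining case.

\begin{question}
Is it consistent that $\lm^0,\dots,\lm^n$ are additive on the $D$-indexed systems whenever $D\not\succeq\omega_1,\dots,\omega_n$?
\end{question}

Finally, the proof of Theorem \ref{descent} is essentially linear. A nonabelian version of it might extend item (1) from derived limits of abelian groups to homotopy limits of spaces.

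\begin{question}
Is it consistent that, for every $n$, homotopy limits over directed sets $D$ with $\add(D)>\aleph_{n+1}$ commute with sequential colimits of $n$-truncated spaces?
\end{question}

\end{document}
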